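\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,stmaryrd}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\w{\mathrm{w}}
\def\T{\mathcal{T}}
\def\cc{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\Q{\mathbf{Q}}
\def\sM{\mathsf{M}}
\def\sH{\mathsf{H}}
\def\sL{\mathsf{L}}
\def\sG{\mathsf{G}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\wh{\widehat}
\def\un{\underline}
\def\vol{\mathrm{vol}}
\def\Poi{\mathrm{Poi}}
\def\hist{\mathrm{hist}}
\def\1{\mathbf{1}}

\title{Growth-fragmentation processes in Brownian motion\\ indexed by a L\'evy tree}
\author{Claude}
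\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian motion with constant drift indexed by an arbitrary compact L\'evy tree. Simultaneously for all $r\geq0$, every connected component of the set where this process exceeds $r$ has a boundary size. We prove that these sizes form a growth-fragmentation process, driven by an explicit Doob transform of a time-changed L\'evy process. Le Gall and Riera established this for the Brownian tree without drift. In general the process is not self-similar, and particles may die with a positive size: such deaths correspond exactly to the branching points of infinite degree with positive label. For stable trees we compute the Lamperti exponent, the killing rate and the cumulant function.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Our aim is to describe how the connected components of the set where a tree-indexed Brownian motion exceeds $r$ evolve as $r$ increases. When the indexing tree is the Brownian tree, Le Gall and Riera \cite[Theorem 1]{LGR} proved that the boundary sizes of these components form a self-similar growth-fragmentation process. We extend their theorem to every compact L\'evy tree, and we allow the Brownian motion to have a drift. No scaling or moment assumption is made, and the labels need not be continuous on the tree.

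Let us describe the model. We fix $\mu\in\R$ and a critical or subcritical branching mechanism
$$\psi(\lambda)=c_1\lambda+c_2\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,\Pi(\dd y),$$
where $c_1,c_2\geq0$ and $\int(y\wedge y^2)\Pi(\dd y)<\infty$. We only assume that $\int^\infty\dd\lambda/\psi(\lambda)<\infty$, which is the condition for the $\psi$-L\'evy tree $\T$ to exist as a compact real tree \cite{DLG02,DLG05}. This tree has a root $\rho$ and a volume measure $\vol$. Given $\T$, the labels $(V_a)_{a\in\T}$ start from $V_\rho=x$ and evolve away from the root as Brownian motion with drift $\mu$, independently on distinct branches. The $\sigma$-finite measure governing the labelled tree is denoted by $\N_x$. The setting of \cite{LGR} is $\psi(\lambda)=2\lambda^2$ and $\mu=0$.

A growth-fragmentation process \cite{Ber17} is built from a Markov process $X$ in $(0,\infty)$ with no positive jumps and with lifetime $\zeta\leq\infty$, called the Eve particle process. The size of each particle evolves as $X$. Each jump $\Delta X_t$ with $t<\zeta$ creates a particle of size $|\Delta X_t|$, which then evolves independently by the same rule. At time $\zeta$ the particle disappears and creates nothing. The state of the system is the ranked sequence of the sizes of living particles.

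The process $X$ that we need is obtained as follows. There is a unique continuous function $\phi$ on $\R_+$ which vanishes at $0$, is positive on $(0,\infty)$, and solves
\begin{equation}\label{ode}
\phi\,\phi'=2\psi+2\mu\,\phi .
\end{equation}
When $\mu=0$, this is $\phi(\lambda)=2(\int_0^\lambda\psi)^{1/2}$. We will see that
\begin{equation}\label{LK}
\phi(\lambda)=c_0\lambda+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(\dd z),\qquad c_0=\mu+\sqrt{\mu^2+2c_1},
\end{equation}
and that $\pi$ has a positive continuous density $p$, however singular $\Pi$ may be. Let $U$ be the L\'evy process with no positive jumps such that $\E[e^{\lambda(U_t-U_0)}]=e^{t\phi(\lambda)}$. Under $\wh{\mathbf P}_z$, let $\wh Y$ be obtained by starting $U$ at $z>0$, killing it when it leaves $(0,\infty)$, and changing time by the inverse of $\int_0^\cdot\dd s/U_s$. We say that a jump of a path $f$ at time $t$ is \emph{halving} if $f(t)\leq f(t-)/2$. Let $\tau$ be the minimum of the lifetime of $\wh Y$ and the time of its first halving jump. The law of $X$ started at $z$ is defined by
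\begin{equation}\label{defX}
\E_z\big[F((X_s)_{s\leq r});\,r<\zeta\big]=e^{2\mu r}\,\wh{\mathbf E}_z\Big[F((\wh Y_s)_{s\leq r})\,\frac{p(\wh Y_r)}{p(z)};\,r<\tau\Big].
\end{equation}
Proposition \ref{density} shows that this defines a strong Markov process.

\begin{theorem}\label{main1}
The following holds $\N_0$ a.e. For every $r\geq0$ and every connected component $\cc$ of $\{a\in\T:V_a>r\}$, the boundary size
$$|\partial\cc|:=\lim_{\ve\to0}\ve^{-2}\,\vol(\{a\in\cc:V_a<r+\ve\})$$
exists in $(0,\infty)$, and the boundary sizes at level $r$ can be ranked in a nonincreasing sequence $\mathbf X(r)$. Under $\N_0$ and conditionally on $\mathbf X(0)$, the process $(\mathbf X(r))_{r\geq0}$ is the growth-fragmentation process whose Eve particle process is given by \eqref{defX}.
\end{theorem}

Informally, a particle of size $z$ splits into particles of sizes $y<z/2$ and $z-y$ at rate $z\,p(y)p(z-y)p(z)^{-1}\dd y$.

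As in \cite{LGR}, the main step concerns a single component. In Section \ref{sec:exc} we define a $\sigma$-finite measure $\N^*$ that describes one component of $\{V>0\}$. The boundary size is distributed under $\N^*$ according to $\pi$, and $\N^{*,z}$ denotes the conditional law given that it equals $z$.

\begin{theorem}\label{main2}
For Lebesgue almost every $z>0$, under $\N^{*,z}$, the ranked boundary sizes of the components of $\{V>r\}$, $r\geq0$, form the growth-fragmentation process of Theorem \ref{main1} started from $(z,0,0,\ldots)$.
\end{theorem}

When $\Pi\neq0$, a phenomenon appears that is absent from \cite{LGR}. The tree then has \emph{nodes}, meaning points $v$ such that $\T\setminus\{v\}$ has infinitely many components. Each node has a mass $\Delta_v\in(0,\infty)$. It is the limit as $\ve\to0$ of the number of these components with height greater than $\ve$, divided by $\N_0(\text{height}>\ve)$, see \cite[Theorem 4.7]{DLG05}. On the other hand, each particle in Theorem \ref{main1} is realized by a decreasing family of components, which retains the piece with the larger boundary size at each splitting.

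\begin{theorem}\label{main3}
$\N_0$ a.e., the size of every particle has a finite limit at the end of its life. The particles for which this limit is positive are in one-to-one correspondence with the nodes $v$ such that $V_v>0$: the particle associated with $v$ dies at time $V_v$ with size $\Delta_v$, and its components decrease to $\{v\}$. Moreover, in the sense of vague convergence on $(0,\infty)$,
\begin{equation}\label{killing}
\lim_{t\downarrow0}\ t^{-1}\,\P_z(\zeta\leq t)\,\pi(\dd z)=2\,\Pi(\dd z).
\end{equation}
\end{theorem}

For stable trees everything can be computed.

\begin{corollary}\label{stable}
Let $\mu=0$ and $\psi(\lambda)=c\lambda^\alpha$ with $\alpha\in(1,2]$. Set $\beta=(\alpha+1)/2$ and $c'=\sqrt{2c/\beta}$. Then $X$ is self-similar with index $\beta-1$. If $X_0=1$, we have $X_t=\exp\xi(\chi(t))$, where $\chi$ is the inverse of $\int_0^\cdot e^{(\beta-1)\xi(s)}\dd s$ and $\xi$ is the possibly killed L\'evy process with Laplace exponent
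$$\Psi(q)=\frac{c'}{\Gamma(-\beta)}\int_0^\infty\Big((1-y)^{q-1-\beta}\,\1_{\{y<1/2\}}-1+(q-1-\beta)y\Big)\frac{\dd y}{y^{1+\beta}}.$$
Its killing rate is $\beta c'\,\Gamma(-\beta)/\Gamma(-\alpha)$, which vanishes only for $\alpha=2$. The cumulant function of the growth-fragmentation process is
$$\kappa(q)=c'\,\frac{\Gamma(q-\beta)}{\Gamma(q-2\beta)},\qquad q>\beta,$$
and its roots are $\alpha$ and $\alpha+1$.
\end{corollary}

The choice $\alpha=c=2$ gives back the process of \cite{LGR}.

Let us outline the proof. We follow the strategy of \cite{LGR}: we re-root the tree at a typical point, we reverse time in the exit measure process, and we single out the locally largest evolution. That paper relies on scaling, on the excursion theory of Abraham and Le Gall \cite{ALG} and on explicit formulas for stable processes, and these tools must be replaced. We take the re-rooting formula of \cite{ALG} as the definition of $\N^*$. The excursion theory that we need then follows by cutting the spine of the tree at its minimal label or at its last zero. Seen from a typical point, the boundary size evolves as a continuous-state branching process with mechanism $\phi$ (a $\phi$-CSBP) when the level decreases. Duality turns this into a many-to-one formula for increasing levels. Since at most one component at each level is locally largest, the density of $\pi$ must be excessive. This gives both the regularity of $p$ and formula \eqref{defX}.

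Several earlier works are closely related. Riera and Rosales-Ortiz \cite{RR1,RR2} developed an excursion theory for general Markov processes indexed by L\'evy trees, under assumptions ensuring that labels are continuous. It describes the components at one fixed level, and in that setting it contains the independence statement of Proposition \ref{level0}. That exit measures of super-Brownian motion from half-lines form a CSBP is known from \cite{KLMR,HK}, and the exponent $(\alpha+1)/2$ also governs the subordinate trees of \cite{RR1,AM}. The process of \cite{LGR} first arose from random planar maps \cite{BCK,BBCK}, and growth-fragmentations have since been found in planar Brownian excursions \cite{ADS,DPW}. Self-similar Markov trees, which allow killing and include a family built from stable processes, are studied in \cite{BCR,BRR}. We do not claim as new the processes of Corollary \ref{stable}, nor the expectation that they should be linked with stable trees. To our knowledge, however, the evolution of boundary sizes with the level had been identified only in the case of \cite{LGR}. We do not treat labels with jumps or spatially inhomogeneous diffusions.

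Section \ref{sec:preli} collects preliminaries, and Section \ref{sec:exc} introduces $\N^*$. Boundary sizes are constructed at all levels in Section \ref{sec:size}, and Section \ref{sec:cond} gives the law of components conditionally on their sizes. Section \ref{sec:ll} identifies the locally largest evolution. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:gf}, and Theorem \ref{main3} and Corollary \ref{stable} in Section \ref{sec:compl}. The Appendix deals with exit measures.

\section{Preliminaries}\label{sec:preli}

\subsection{Labelled L\'evy trees}

We refer to \cite{DLG02,DLG05} for the following facts. The measure $\vol$ is finite and diffuse, has full support and is carried by the leaves. The root is a leaf. The total volume $\sigma$ satisfies $\N_x(1-e^{-q\sigma})=\psi^{-1}(q)$. Our assumption on $\psi$ implies that $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. We set
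$$\theta=\psi^{-1}(1),\qquad\gamma=\psi'(\theta)>0 .$$
The measure $e^{-\sigma}\cdot\N_x$ is the measure $\N_x$ associated with the mechanism $\psi(\theta+\cdot)-1$, whose linear coefficient is $\gamma$ (see \cite{AD}).

The points of $\T$ that are not leaves are covered by countably many segments $\llbracket\rho,b\rrbracket$, on which labels are defined without difficulty. The label of any other leaf is the limit of the labels along its ancestral line. We delete the leaves at which this limit does not exist; they have zero volume. (No leaf is deleted if $\int^\infty(\int_0^\lambda\psi)^{-1/2}\dd\lambda<\infty$, because $V$ is then continuous on $\T$ \cite[Section 4.5]{DLG02}.) In all cases $V$ is continuous on each segment, and $a,b$ lie in the same component of $\{V>r\}$ if and only if $V>r$ on $\llbracket a,b\rrbracket$.

We need to view components as random variables. Let $\mathcal W$ be the Polish space of continuous real paths $\w$ with finite duration $|\w|$, and let $V[a,b]\in\mathcal W$ list the labels along $\llbracket a,b\rrbracket$. The \emph{shape} of a connected set $\cc$ of positive volume is the sequence, indexed by $k\geq1$, of the images of $\vol^{\otimes k}$ restricted to $\cc^k$ under $(a_i)_{i\leq k}\mapsto(V[a_i,a_j])_{i,j\leq k}$. It lies in a product of spaces of finite measures, which is Polish for weak convergence. Pointed shapes are defined by adding the distinguished points to the $a_i$. All the quantities considered below can be recovered from the total volume and an infinite sample of points by the law of large numbers, and are thus measurable functions of shapes.

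We identify a component of $\{V>r\}$ with its shape, \emph{after subtracting $r$ from all labels}. For such a shape we set
$$Z(\cc)=\liminf_{\ve\to0}\ \ve^{-2}\,\vol(\{a\in\cc:V_a<\ve\}).$$
Under $\N_x$ with $x>0$, we write $K$ for the component of $\{V>0\}$ that contains $\rho$, and $Z=Z(K)$.

\subsection{Spine decomposition and re-rooting}

Let $\w\in\mathcal W$, and let $\Sigma$ be a subordinator with Laplace exponent $\psi'-c_1$. It is strictly increasing and has L\'evy measure $y\Pi(\dd y)$. Label the segment $[0,|\w|]$ by $\w$ and, given $\Sigma$, graft on it the atoms of a Poisson measure with intensity $\dd\Sigma_t\,\N_{\w(t)}$. Let $\Q_\w$ be $e^{-c_1|\w|}$ times the law of the resulting tree, pointed at both ends of the segment. For a measure $\mathsf m$ on $\mathcal W$, set $\Q[\mathsf m]=\int\mathsf m(\dd\w)\Q_\w$. Note that $\Q_\w(e^{-\sigma})=e^{-\gamma|\w|}$.

Under $P_x$, let $B$ be Brownian motion with drift $\mu$ started at $x$, with hitting times $T_r$. Set $\sM_x=\int_0^\infty\dd t\,P_x((B_s)_{s\leq t}\in\cdot)$. The Palm decomposition of Duquesne and Le Gall \cite[Theorem 4.5]{DLG05}, integrated over heights and with labels added, reads
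\begin{equation}\label{spine}
\N_x\Big(\int\vol(\dd b)\,F(\T,\rho,b)\Big)=\Q[\sM_x](F).
\end{equation}
Here and below, test functions are nonnegative and measurable.

Time reversal $\w\mapsto\w^\vee$ exchanges the two distinguished points under $\Q_\w$. Concatenation $\w\odot\w'$ corresponds to gluing two independent trees end to end. Hence every decomposition of $\sM_x$ yields a decomposition of the tree. Let $\sH_{x,r}=P_x((B_s)_{s\leq T_r}\in\cdot\,;T_r<\infty)$. Let $\sL_x=\frac12\int_0^\infty\dd t\,g_t(x,0)P^t_{x\to0}$, where $g_t$ is the transition density of $B$ and $P^t_{x\to0}$ is the law of the bridge. We will use the invariance of $\int_\R\dd x\,e^{2\mu x}\sM_x$ under time reversal, and the identities
\begin{align}
\1_{\{T_0<|\w|\}}\cdot\sM_x&=\sH_{x,0}\odot\sM_0&&(x>0),\label{first}\\
\sM_0&=2\int_0^\infty\dd t\int_0^\infty\dd y\,e^{2\mu y}\,\sH_{0,-t}\odot\sH_{y-t,-t}^\vee,&&\label{min}\\
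\1_{\{\w(|\w|)>0\}}\cdot\sM_x&=2\int_0^\infty\dd y\,e^{2\mu y}\,\sL_x\odot\sH_{y,0}^\vee&&(x\leq0).\label{last}
\end{align}
For $\mu=0$ these are the classical decompositions at the first zero, at the minimum and at the last zero. The general case follows by the Cameron--Martin formula.

In particular, the measure $\int_\R\dd x\,e^{2\mu x}\,\N_x(\dd\T)\vol(\dd b)$ is invariant under the exchange of $\rho$ and $b$. We call this property \emph{re-rooting invariance}.

\begin{lemma}\label{posvol}
$\N_x$ a.e., for every $r\in\R$, every component of $\{V>r\}$ has positive volume. Moreover, if $b_1,b_2,\ldots$ are sampled independently from $\vol/\sigma$, then a.s. each of these components contains some $b_n$.
\end{lemma}

\begin{proof}
Let $y>0$ and $q=\psi(\lambda)$. By \eqref{spine},
$$q^{-1}\N_y(\vol(K)>0)\geq\N_y(\vol(K)e^{-q\sigma})=E_y\int_0^{T_0}e^{-\psi'(\lambda)t}\dd t .$$
The right side is equivalent to $1/\psi'(\lambda)$ as $\lambda\to\infty$, and $\psi(\lambda)/\psi'(\lambda)\geq\lambda/2$ because $\psi'$ is concave. Thus $\N_y(\vol(K)>0)=\infty$. It follows that, $\Q_\w$ a.e., on every interval where $\w>r$ one grafts a tree whose root component in $\{V>r\}$ has positive volume (it suffices to consider rational intervals and levels). Every component contains a nontrivial piece of some $\llbracket\rho,b_n\rrbracket$, so the first assertion follows from \eqref{spine}. For the second one, every component contains one of the countably many components at rational levels.
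\end{proof}

\subsection{Exit measures}

For a connected set $A\subset\T$, let $\Xi(A)$ be the point measure whose atoms are the shapes of the components of the complement of the closure of $A$, each pointed where it is attached. Let $\Poi_z$ be the law of a Poisson measure with intensity $z\N_0$. Let $\P_{h,y}$ be the law of the tree obtained by gluing at their roots the atoms of a Poisson measure with intensity $y\N_h$.

\begin{proposition}\label{exit}
Let $x>0$ and $A(\ve)=\vol(\{a\in K:V_a<\ve\})$.
\begin{enumerate}
\item[\rm(i)] We have $\ve^{-2}A(\ve)\to Z<\infty$, $\N_x$ a.e. There are numbers $\nu_\ve\sim\ve^2$ and $C$, not depending on $x$, such that $\N_x\big(e^{-\sigma}(A(\ve)/\nu_\ve-Z)^2\big)\leq C\ve^2$ for $\ve\leq1$.
\item[\rm(ii)] We have $\N_x(Z\,F(\T,\rho))=\Q[\sH_{x,0}](F(\T,\rho))$. In particular $\N_x(Z)=e^{-c_0x}$.
\item[\rm(iii)] Under $\N_x$, the conditional law of $\Xi(K)$ given $(K,\rho)$ is $\Poi_Z$.
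\item[\rm(iv)] The function $\phi$ of \eqref{ode} exists, is unique, and has the form \eqref{LK} with $\int_0^1z\,\pi(\dd z)=\infty$. The function $u_x(\lambda)=\N_x(1-e^{-\lambda Z})$ solves $\partial_xu=-\phi(u)$, $u_{0+}(\lambda)=\lambda$.
\item[\rm(v)] Let $K_t$ be the component of $\{V>-t\}$ containing the root. Under $\N_0$, $(Z(K_t))_{t>0}$ is Markov with the transition kernels of the $\phi$-CSBP, in the filtration generated by the pointed shapes $(K_t,\rho)$. Under $\P_{0,y}$, it is a $\phi$-CSBP started from $y$.
\end{enumerate}
\end{proposition}

These are versions of standard properties of exit measures \cite{Dyn,DLG02,KLMR,HK,RR1}; in particular (iii) is the special Markov property. We prove them in the Appendix, since we need them for our definition of $Z$ and without continuity of the labels.

We write $(Y_t)_{t>0}$ for the c\`adl\`ag modification of $(Z(K_t))_{t>0}$. Its jumps are positive, with compensator $Y_t\,\dd t\,\pi(\dd z)$, and it stays at $0$ as soon as $Y_t$ or $Y_{t-}$ vanishes.

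\section{Special connected components}\label{sec:exc}

\subsection{The excursion measure}

We define a measure on unpointed shapes by
\begin{equation}\label{defN*}
\N^*(F)=2\int_0^\infty\dd x\,e^{2\mu x}\,\N_x\Big(\frac{Z}{\vol(K)}\,F(K)\Big).
\end{equation}
Every almost everywhere property of $K$ also holds under $\N^*$, and $0<Z<\infty$, $\N^*$ a.e. The condition $b\in K$ is symmetric in $\rho$ and $b$, so re-rooting invariance gives
\begin{equation}\label{reroot}
\int\N^*(\dd\cc)\int_\cc\vol(\dd a)\,F(\cc,a)=2\int_0^\infty\dd x\,e^{2\mu x}\,\N_x\big(Z\,F(K,\rho)\big).
\end{equation}
In particular $\N^*$ is $\sigma$-finite. In the setting of \cite{LGR}, formula \eqref{reroot} is \cite[Theorem 28]{ALG}, so that $\N^*$ is the excursion measure used there, with its root forgotten. By Proposition \ref{exit} (ii) and (iii), we also have
\begin{equation}\label{half}
2\int_0^\infty\dd y\,e^{2\mu y}\,\Q[\sH_{y,0}]\Big(\frac{F(K,\Xi(K))}{\vol(K)}\Big)=\int\N^*(\dd\cc)\int\Poi_{Z(\cc)}(\dd\Xi)\,F(\cc,\Xi).
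\end{equation}

\subsection{Excursions above the minimum}

We argue under $\N_0$ and set $\un V_b=\min_{\llbracket\rho,b\rrbracket}V$, so that $K_t=\{\un V>-t\}$. Let $D$ be the set of all $t>0$ such that $\un V=-t$ on some component of $\{V>-t\}$. This component is unique, and we call it $J_t$. Indeed, by Lemma \ref{posvol}, two such components would give a set of positive measure of pairs $(b,b')$ with $\un V_b=\un V_{b'}=\min_{\llbracket b,b'\rrbracket}V$. But in the subtree spanned by $\rho,b,b'$, the minimum on the branch ending at $b$, or at $b'$, has a diffuse law given the labels on the other two branches.

We have $\un V_b<0\wedge V_b$ for almost every $b$. Hence $K_t$ is the union of the $J_s$, $s\in D\cap(0,t)$, up to a set of zero volume. For $t\in D$, let $\Xi_t$ be the measure $\Xi$ associated with the closure of $K_t\cup J_t$, with $t$ added to all labels. From now on $K_t$ is pointed at $\rho$; its shape then determines $t$.

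\begin{proposition}\label{compens}
We have
$$\N_0\Big(\sum_{t\in D}F(K_t,J_t,\Xi_t)\Big)=\int_0^\infty\dd t\ \N_0\Big(Y_t\int\N^*(\dd\cc)\int\Poi_{Y_t+Z(\cc)}(\dd\Xi)\,F(K_t,\cc,\Xi)\Big).$$
\end{proposition}

\begin{proof}
Write the sum as $\int\vol(\dd b)\,F(K_t,J_t,\Xi_t)/\vol(J_t)$, where $t=-\un V_b$, and apply \eqref{spine} and \eqref{min}. The tree is then made of two independent trees, rooted at $\rho$ and at $b$, and glued at a leaf with label $-t$. Their root components in $\{V>-t\}$ are $K_t$ and $J_t$, and $\Xi_t$ is the sum of the two measures $\Xi$ associated with these components. Apply Proposition \ref{exit} (ii) and (iii) to the first tree, and \eqref{half} to the second one.
\end{proof}

\section{Boundary sizes at all levels}\label{sec:size}

We start with the components seen from the root. Set $A_t(\ve)=\vol(\{a\in K_t:V_a<-t+\ve\})$. Define $A_t^+(\ve)$ in the same way with $K_t\cup J_t$ in place of $K_t$, where $J_t=\varnothing$ if $t\notin D$.

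\begin{proposition}\label{rootsize}
$\N_0$ a.e., for every $t>0$,
$$\lim_{\ve\to0}\ve^{-2}A_t(\ve)=Y_{t-},\qquad\lim_{\ve\to0}\ve^{-2}A^+_t(\ve)=Y_t .$$
The set $D$ is the set of jump times of $Y$, and $Z(J_t)=\Delta Y_t$ for $t\in D$. The distribution of $Z$ under $\N^*$ is $\pi$.
\end{proposition}

\begin{proof}
As in the appendix of \cite{LGR}, we combine a grid of levels with a stopping time argument. Let $\ve_n=n^{-4}$ and $h_n=n^{-6}$ for $n\geq2$. By monotonicity it suffices to take limits along $(\ve_n)$.

\emph{First step.} Fix $M>0$. Since $\sum_n\ve_n^2/h_n<\infty$, Proposition \ref{exit} (i) shows that, a.e. and for both signs,
$$\max_{s\in h_n\mathbb Z\cap(0,M]}\Big|\frac{A_s(\ve_n\pm h_n)}{\nu_{\ve_n\pm h_n}}-Y_s\Big|\longrightarrow0 .$$
For $t>0$, let $t_n'<t<t_n''$ be the nearest points of $h_n\mathbb Z$ on either side of $t$. Then
$$A_{t'_n}(\ve_n-h_n)\leq A_t(\ve_n)\leq A_t^+(\ve_n)\leq A_{t''_n}(\ve_n+h_n).$$
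So, a.e. for every $t$, all limit points of $\ve^{-2}A_t(\ve)$ and $\ve^{-2}A^+_t(\ve)$ lie in $[Y_{t-},Y_t]$. Only jump times remain to be considered.

\emph{Second step.} The process $t\mapsto A_t(\ve)$ is predictable, because $K_t=\bigcup_{s<t}K_s$. The set of times $t$ at which $\ve^{-2}A_t(\ve)$ does not tend to $Y_{t-}$ is therefore predictable, and it is countable by the first step. The compensator of the jumps of $Y$ is absolutely continuous in time, so this set contains no jump time. It is thus empty.

\emph{Third step.} Fix $s_0,\delta,\ell>0$. We work on the event $\{Y_{s_0}>\delta\}$, which has finite measure, and we let $S$ be the first time after $s_0$ at which $Y$ jumps by more than $\delta$. On $\{S<\infty\}$ we have $A_{S''_n}(\ve_n-h_n)\leq A_S^+(\ve_n)+I_n$, where
$$I_n=\sum_{s\in D}\1_{\{S<s\leq S+h_n\}}\,\vol(\{a\in J_s:V_a<-s+\ve_n\}).$$
Let $I_n^\ell$ be the same sum restricted to the times $s$ with $Y_{s-}\leq\ell$. All the conditions imposed on $s$ are determined by $K_s$. By \eqref{reroot}, the integral of $\vol(\{V<\ve\})$ under $\N^*$ is $O(\ve)$. Proposition \ref{compens} now gives $\N_0(I^\ell_n;Y_{s_0}>\delta)=O(h_n\ve_n)$. Since $\sum_nh_n/\ve_n<\infty$ and $\ell$ is arbitrary, $\ve_n^{-2}I_n\to0$ a.e. Hence $\ve^{-2}A_S^+(\ve)\to Y_S$. Every jump time has this form for some rational $s_0$ and $\delta$, so both limits are established.

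By taking the difference, we see that every jump time belongs to $D$ and that $Z(J_t)=\Delta Y_t$ for $t\in D$. Proposition \ref{compens} shows that $Z(J_t)>0$ for all $t\in D$. Finally, compute $\N_0(\sum_{t\in D\cap(1,2)}f(\Delta Y_t))$ both from that proposition and from the compensator of $Y$. This gives $\N^*(f(Z))=\pi(f)$.
\end{proof}

We can thus fix a disintegration $\N^*=\int\pi(\dd z)\,\N^{*,z}$ with respect to $Z$.

\begin{lemma}\label{equiv}
The measure $\pi$ is equivalent to Lebesgue measure on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $\partial_\lambda u_x(\lambda)=-\partial_xu_x(\lambda)/\phi(\lambda)$, and $u_x(\lambda)\to0$ as $x\to\infty$. By \eqref{reroot},
$$\N^*\Big(e^{-\lambda Z}\int e^{-2\mu V_a}\vol(\dd a)\Big)=2\int_0^\infty\partial_\lambda u_x(\lambda)\,\dd x=\frac{2\lambda}{\phi(\lambda)}=2\int_0^\infty e^{-\lambda z}\,W'(z)\,\dd z .$$
Here $W$ is the scale function of $U$. It has Laplace transform $1/\phi$, it is absolutely continuous with $W'>0$ a.e., and $W(0)=0$ because $U$ has unbounded variation \cite[Chapter 8]{Kyp}. So $2W'(z)\dd z$ is the product of $\pi(\dd z)$ and a positive function.
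\end{proof}

For $a\in\T$ and $r<V_a$, let $\cc^{(a)}_r$ be the component of $\{V>r\}$ containing $a$, and set $Z^{(a)}_r=Z(\cc^{(a)}_r)$.

\begin{proposition}\label{allsize}
The following holds for every $a$, both $\N_x$ a.e. and (for levels $r\geq0$) $\N^*$ a.e.
\begin{enumerate}
\item[\rm(i)] For every $r<V_a$, the liminf defining $Z^{(a)}_r$ is a finite limit. The function $r\mapsto Z^{(a)}_r$ is c\`adl\`ag with no positive jumps. If $Z_s^{(a)}>0$, it is bounded away from $0$ on $[s,r]$ for every $r<V_a$.
\item[\rm(ii)] It jumps at $r$ if and only if there is a component of $\{V>r\}$ whose points $b$ satisfy $\min_{\llbracket a,b\rrbracket}V=r$. This component $\check\cc^{(a)}_r$ is then unique, and $Z(\check\cc^{(a)}_r)=|\Delta Z^{(a)}_r|\neq Z^{(a)}_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under $\N_0$ we have $Z^{(\rho)}_{-t}=Y_{t-}$ for all $t>0$. The case $a=\rho$ thus follows from Proposition \ref{rootsize}, noting that $\Delta Y_t\neq Y_{t-}$ at jump times because $\pi$ is diffuse. By translation and re-rooting invariance, the assertions also hold at the points $b_n$ of Lemma \ref{posvol}. For any $a$ and $r<V_a$, some $b_n$ belongs to $\cc^{(a)}_r$, and then $a$ and $b_n$ define the same objects at all levels up to $r$.
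\end{proof}

\section{The law of components given their boundary sizes}\label{sec:cond}

We will use the following observation twice. Suppose that, for every $j$, the conditional law of $\cc_j$ given a $\sigma$-field $\mathcal F$ and $(\cc_i)_{i\neq j}$ is $\mathcal F$-measurable. Then the $\cc_j$ are conditionally independent given $\mathcal F$. To see this, replace the factors of a product $\prod_{j\leq n}G_j(\cc_j)$ by their conditional expectations, one at a time.

\begin{proposition}\label{level0}
Let $x\leq0$, and let $\mathcal N$ be the point measure of the components of $\{V>0\}$. Then
\begin{equation}\label{mean}
\N_x(\mathcal N(G))=\N^*(G)\int\sL_x(\dd\w)\,e^{-c_1|\w|}.
\end{equation}
Under $\N_x$, the boundary sizes of these components are positive and can be ranked in a nonincreasing sequence $(z_j)$. On $\{\mathcal N\neq0\}$, this sequence has a $\sigma$-finite law, and conditionally on it the components are independent with laws $\N^{*,z_j}$.
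\end{proposition}

\begin{proof}
Write a sum over components as an integral over points $b$ with $V_b>0$, weighted by $1/\vol(\cc^{(b)}_0)$. Then \eqref{spine}, \eqref{last} and \eqref{half} give
\begin{multline}\label{palm0}
\N_x\Big(\int\mathcal N(\dd\cc)\,F(\cc,\mathcal N-\delta_\cc)\Big)\\
=\int\Q[\sL_x](\dd\T')\int\N^*(\dd\cc)\int\Poi_{Z(\cc)}(\dd\Xi)\ F\Big(\cc,\ \mathcal N(\T')+\int\Xi(\dd\omega)\,\mathcal N(\omega)\Big).
\end{multline}
This implies \eqref{mean} and the positivity of sizes. Applying \eqref{mean} to the mechanism $\psi(\theta+\cdot)-1$, we get $\N_x(e^{-\sigma}\mathcal N(Z>\delta))<\infty$ for $\delta>0$. Since $\N_x(\sigma>1)<\infty$, the variable $\mathcal N(Z>\delta)$ is finite and vanishes outside a set of finite measure. This gives the ranking and the $\sigma$-finiteness.

Break possible ties with independent uniform variables. The rank of $\cc$ is then determined by these variables, by $Z(\cc)$ and by $\mathcal N-\delta_\cc$. On the right side of \eqref{palm0}, the second argument of $F$ depends on $\cc$ only through $Z(\cc)$. So, given all sizes and all other components, the $j$-th component has law $\N^{*,z_j}$. We conclude by the observation above.
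\end{proof}

The next statement extends \cite[Theorem 40]{ALG}.

\begin{proposition}\label{marks}
Let $s>0$. Under $\N_0$, conditionally on $K_s$ and $Y$, the shapes $J_t$, $t\in D\cap(s,\infty)$, are independent with laws $\N^{*,\Delta Y_t}$.
\end{proposition}

\begin{proof}
By Proposition \ref{compens}, the quantity $\N_0(\sum_{t\in D}G(J_t)F(K_t,\Xi_t))$ is unchanged if $G(J_t)$ is replaced by $\N^{*,\Delta Y_t}(G)$. For $t>s$, the shape $K_t$ determines $K_s$ and $(Y_v,J_v)_{v<t}$. Furthermore $\Xi_t$ determines $(Y_v,J_v)_{v>t}$, because all points with $\un V<-t$ lie in the atoms of $\Xi_t$. Enumerate the jump times after $s$ as $t_1,t_2,\ldots$, measurably in terms of $Y$. We may then take $F$ to be $\1_{\{t=t_j\}}$ times any function of $K_s$, $Y$ and $(J_{t_i})_{i\neq j}$, and the same observation applies.
\end{proof}

We now argue under $\N^*$. Let $\cc$ be a component of $\{V>r\}$ and $a\in\cc$. The \emph{history} $\hist(\cc)$ is the path $(Z^{(a)}_s)_{0\leq s\leq r}$, with each jump time $s$ marked by $\check\cc^{(a)}_s$. It does not depend on $a$. Under $\mathbf P_y$, let $Y$ be a $\phi$-CSBP started from $Y_{0-}=Y_0=y$. We give marks to the jumps of $Y$ and of $\wh Y$, independently given the path, with law $\N^{*,z}$ for a jump of absolute size $z$.

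\begin{proposition}\label{mto}
Let $r>0$ and let $p_0$ be any density of $\pi$. With the sum running over the components of $\{V>r\}$,
\begin{align}
\N^*\Big(\sum_\cc F(\hist(\cc))\,G(\cc)\Big)
&=e^{2\mu r}\int\frac{\pi(\dd y)}{y}\,\N^{*,y}(G)\ \mathbf E_y\big[Y_r\,F((Y_{(r-s)-})_{s\leq r})\big]\label{mto1}\\
&=e^{2\mu r}\int_0^\infty\dd z\ \wh{\mathbf E}_z\big[F((\wh Y_s)_{s\leq r})\,p_0(\wh Y_r)\,\N^{*,\wh Y_r}(G)\big],\label{mto2}
\end{align}
where the last expectation is restricted to the event that $\wh Y$ is alive at time $r$.
\end{proposition}

\begin{proof}
Write the sum as an integral over points $a$ with $V_a>r$, weighted by $1/\vol(\cc^{(a)}_r)$. By \eqref{reroot} and a translation of labels, the left side equals
$$2\int_0^\infty\dd t\,e^{2\mu(t+r)}\,\N_0\Big(\frac{G(K_t)}{\vol(K_t)}\,Y_{t+r}\,F((Y_{(t+r-s)-})_{s\leq r})\Big),$$
where the marks are the shapes $J_v$. Condition on $K_t$, using Proposition \ref{exit} (v) and Proposition \ref{marks}. The event $\{Y_t=0\}$ does not contribute, and \eqref{defN*} gives \eqref{mto1}.

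To get \eqref{mto2}, it suffices to show that $Y$ killed at $0$ and $\wh Y$ are in duality with respect to $\dd z/z$. By Lamperti's representation \cite[Chapter 12]{Kyp}, $Y$ is obtained from a L\'evy process $U'$ with the increments of $-U$ by the same time change as $\wh Y$ is from $U$. For $f,g$ continuous with compact support in $(0,\infty)$, we thus have
$$\int\frac{\dd y}{y}f(y)\,\mathbf E_y\int_0^\infty e^{-qt}g(Y_t)\,\dd t=\int_0^\infty\dd s\int\dd y\ \E\Big[\frac{f(U'_0)}{U'_0}\,e^{-q\int_0^s\dd v/U'_v}\,\frac{g(U'_s)}{U'_s};\ \inf_{[0,s]}U'>0\ \Big|\ U'_0=y\Big].$$
Under Lebesgue initial measure, $U'$ reversed at time $s$ is distributed as $U$ \cite[Section II.1]{Ber96}. So the resolvents are in duality. By right continuity the same holds for the semigroups, and hence for the laws of paths on $[0,r]$.
\end{proof}

\section{The locally largest evolution and its law}\label{sec:ll}

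We still argue under $\N^*$. A component of $\{V>r\}$ is \emph{locally largest} if its history has no halving jump. There is at most one such component. Indeed, let $a$ and $a'$ lie in distinct components, and set $s=\min_{\llbracket a,a'\rrbracket}V\in(0,r]$. By Proposition \ref{allsize},
$$Z^{(a)}_{s-}=Z^{(a')}_{s-}=Z^{(a)}_s+Z^{(a')}_s,$$
so one of the two histories has a halving jump at $s$.

We denote the locally largest component by $\LL_r$ when it exists. By Proposition \ref{allsize} (i), it exists for $r$ in a nonempty interval of the form $[0,\zeta)$. We set $X_r=Z(\LL_r)$ for $r<\zeta$. At a jump time $r$ of $X$, we write $\check\LL_r$ for the mark of this jump.

Introduce the semigroups
$$\wh R_tf(z)=e^{2\mu t}\,\wh{\mathbf E}_z[f(\wh Y_t);\,t<\tau],\qquad R_tf(y)=e^{2\mu t}\,\mathbf E_y[f(Y_t);\,0<Y_s<2Y_{s-}\text{ for all }s\leq t].$$
By the preceding proof, they are in duality with respect to $\dd z/z$.

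\begin{proposition}\label{density}
The measure $\pi$ has a positive continuous density $p$, and $\log p$ is uniformly continuous on $[\delta,\infty)$ for every $\delta>0$. Moreover $\wh R_tp\uparrow p$ everywhere as $t\downarrow0$. Consequently \eqref{defX} defines a strong Markov process.
\end{proposition}

\begin{proof}
Let $p_0$ be a density of $\pi$. Apply \eqref{mto2} with $G=1$, taking for $F$ a function of the initial value times the indicator that there is no halving jump. The sum has at most one nonzero term, so $\wh R_rp_0\leq p_0$ a.e., for each $r>0$.

Set $p_n=2^n\int_0^{2^{-n}}\wh R_tp_0\,\dd t$ for $n\geq1$. The potential measures of $U$ are absolutely continuous \cite[Section 8.4]{Kyp}, so the kernel $\int_0^\infty\wh R_t\,\dd t$ ignores Lebesgue null sets. It follows that $\wh R_rp_n\leq p_n$ everywhere, and then that $\wh R_rp_n\uparrow p_n$ as $r\downarrow0$. Also $p_n=\frac12(p_{n+1}+\wh R_{2^{-n-1}}p_{n+1})\leq p_{n+1}$. The increasing limit $p$ satisfies $\wh R_rp\uparrow p$, and $p\leq p_0$ a.e. For $f\geq0$ continuous with compact support, duality and Fatou's lemma give
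$$\int fp\,\frac{\dd z}{z}=\lim_{n\to\infty}2^n\int_0^{2^{-n}}\dd t\int p_0\,R_tf\,\frac{\dd z}{z}\geq\int fp_0\,\frac{\dd z}{z}.$$
Hence $p=p_0$ a.e.

The function $p$ is $2|\mu|$-excessive for $\wh Y$ killed at $\tau$. If $\wh T_y$ is the hitting time of $y$, we therefore have
$$p(z)\geq\wh{\mathbf E}_z\big[e^{-2|\mu|\wh T_y};\,\wh T_y<\tau\big]\,p(y).$$
Since $U$ has unbounded variation, it immediately enters both half-lines on either side of $U_0$ \cite[Theorem VII.1, Corollary VII.5]{Ber96}. It has no positive jumps, so its range over any interval $[0,h]$ is a.s. a neighbourhood of $U_0$. If $U_0\geq\delta$ and $|U-U_0|<\delta/4$ on $[0,h]$, there is no halving jump in this interval, which corresponds to a duration at most $2h/\delta$ for $\wh Y$. Thus the factor in front of $p(y)$ tends to $1$ as $|y-z|\to0$, uniformly in $z\geq\delta$.

It follows that the sets $\{p=0\}$ and $\{p=\infty\}$ are open, and they are empty by Lemma \ref{equiv}. The uniform continuity of $\log p$ follows as well. Finally, \eqref{defX} is the transformation of a right process by a supermartingale multiplicative functional \cite[\S62]{Sha}.
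\end{proof}

\begin{proposition}\label{lawll}
For almost every $z$, under $\N^{*,z}$, the process $(X_r)_{r<\zeta}$ has the law $\P_z$ defined by \eqref{defX}. Conditionally on this process, the shapes $\check\LL_r$ attached to its jump times are independent with laws $\N^{*,|\Delta X_r|}$.
\end{proposition}

\begin{proof}
Use \eqref{mto2} with $p_0=p$, restricted to histories without halving jumps, and disintegrate with respect to the initial value. For almost every $z$ and every rational $r>0$, we get
$$\N^{*,z}\big(F(\hist(\LL_r))\,G(\LL_r);\,r<\zeta\big)=e^{2\mu r}\,\wh{\mathbf E}_z\Big[F((\wh Y_s)_{s\leq r})\,\frac{p(\wh Y_r)}{p(z)}\,\N^{*,\wh Y_r}(G);\,r<\tau\Big].$$
This identifies the law of $X$. It also shows that, given $(X_s)_{s\leq r}$ and $r<\zeta$, the marks before time $r$ are independent with the stated laws, and are independent of $\LL_r$. Since $(X_s)_{s\geq r}$ is a function of $\LL_r$, their conditional law given the whole process $X$ is the same. Any finite set of jump times precedes some rational $r<\zeta$, which completes the proof.
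\end{proof}

\section{The growth-fragmentation process}\label{sec:gf}

\noindent\emph{Proof of Theorems \ref{main1} and \ref{main2}.}
Existence and positivity of all boundary sizes follow from Propositions \ref{allsize} and \ref{level0}. Let $\mathcal E$ be a Lebesgue null set such that the conclusions of Propositions \ref{allsize} and \ref{lawll} hold under $\N^{*,z}$ for $z\notin\mathcal E$, and fix such a $z$.

We call $(\LL_r)_{r<\zeta}$ the particle of generation $0$. By \eqref{defX} and Lemma \ref{equiv}, the sizes of its jumps a.s. avoid $\mathcal E$. The locally largest evolutions in the components $\check\LL_s$, started at time $s$, are the particles of generation $1$, and we continue inductively. By Proposition \ref{lawll}, conditionally on the size processes of generations up to $k$, those of generation $k+1$ are independent copies of $X$ started from the corresponding jump sizes. The particles thus form the growth-fragmentation process driven by $X$.

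Distinct particles alive at time $r$ are distinct components of $\{V>r\}$. Indeed, the $\check\LL_s$ are pairwise disjoint, and $\check\LL_s$ is disjoint from $\LL_r$ for $r\geq s$. Conversely, let $\cc$ be a component of $\{V>r\}$ and $a\in\cc$. Its history is c\`adl\`ag and bounded away from $0$, so it has a finite number $k$ of halving jumps. If $k=0$, then $\cc=\LL_r$. Otherwise, let $s$ be the time of the first one. By Proposition \ref{allsize} (ii), $Z(\check\cc^{(a)}_s)>Z^{(a)}_{s-}/2$. Hence $\check\cc^{(a)}_s=\LL_s$ and $\cc^{(a)}_s=\check\LL_s$. The history of $\cc$ inside $\check\LL_s$ has $k-1$ halving jumps. By induction, $\cc$ is the state at time $r$ of a particle of generation $k$.

Under $\N_0$, the sizes at level $0$ avoid $\mathcal E$ by \eqref{mean}. By Proposition \ref{level0}, given these sizes, the components at level $0$ produce independent particle systems of the preceding type. It only remains to check that sizes can be ranked at all levels simultaneously. Under $\N_0$ this follows from the next lemma, and \eqref{mean} transfers the property to $\N^*$. \qed

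\begin{lemma}\label{null}
$\N_0$ a.e., for every $\delta>0$, only finitely many particles ever have size greater than $\delta$. The size of each particle has a finite limit at the end of its life, and this limit is $0$ if the lifetime is infinite.
\end{lemma}

\begin{proof}
Replacing $\N_0$ by the equivalent measure $e^{-\sigma}\cdot\N_0$, we may assume that $c_1>0$. By Proposition \ref{density}, if $\eta<\delta/4$ is small enough, then $p(y)\geq p(z)/2$ whenever $z\geq\delta$ and $|y-z|\leq\eta$. Let $S$ be the first time at which a path dies or has moved by more than $\eta$. For $z\geq\delta$, \eqref{defX} and the definition of $\wh Y$ give
$$\E_z\int_0^SX_t\,\dd t\geq\tfrac12e^{-2|\mu|}\,\wh{\mathbf E}_z\int_0^{S\wedge1}\wh Y_t\,\dd t\geq\tfrac12e^{-2|\mu|}\,\E\big[\tfrac\delta2\wedge\inf\{s:|U_s-U_0|>\eta\}\big]=:c_*>0 .$$
For each particle, wait until its size exceeds $\delta$, then until it dies or has moved by more than $\eta$, and repeat. Let $N$ be the total number, over all particles, of the stages of the second kind that are started. Set $f(z)=z\1_{\{z>\delta/2\}}$. By the strong Markov property of $X$, and \eqref{mean} with $x=-r$,
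$$c_*\,\N_0(N)\leq\int_0^\infty\dd r\,\N_0\Big(\sum_{\cc\text{ at level }r}f(|\partial\cc|)\Big)=\pi(f)\int_0^\infty\dd r\int\sL_{-r}(\dd\w)\,e^{-c_1|\w|}\leq\frac{\pi(f)}{2c_1}<\infty .$$
So $N<\infty$ a.e. As $\delta$ and $\eta$ are arbitrarily small, this gives the first assertion and the existence of finite limits. The finiteness of the integral excludes a positive limit in infinite time.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Deaths of particles and nodes of the tree}

\noindent\emph{Proof of Theorem \ref{main3}.}
We compute the total killing rate of $X$ and show that nodes account for all of it. Let $\U=Z^{-1}\cdot\N^*$ and $m(\dd z)=z^{-1}\pi(\dd z)$. Formula \eqref{mto1} gives
\begin{equation}\label{dualll}
\U\big(g(Z)\,G(\LL_r);\,r<\zeta\big)=\U\big(G\cdot R_rg(Z)\big).
\end{equation}
Throughout the proof, $f\geq0$ is smooth with compact support in $(0,\infty)$.

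\emph{First step: the killing rate.} Set
$$\mathcal Af(z)=-c_0f'(z)+\int\big(f(z+y)\1_{\{y<z\}}-f(z)-yf'(z)\big)\,\pi(\dd y).$$
The function $g(z)=z\mathcal Af(z)+2\mu f(z)$ is bounded with compact support in $(0,\infty)$, and Dynkin's formula gives $R_tf-f=\int_0^tR_sg\,\dd s$. By \eqref{dualll}, $m(R_sg)\to m(g)$ as $s\to0$, and
$$t^{-1}\,\U(f(Z);\,\zeta\leq t)=t^{-1}m(f-R_tf)\ \underset{t\to0}{\longrightarrow}\ -\pi(\mathcal Af)-2\mu\,m(f).$$

Let $\Theta$ be the tempered distribution on $\R_+$ with Laplace transform $\phi$, namely
$$\Theta(h)=-c_0h'(0)+\int\big(h(y)-h(0)-yh'(0)\big)\,\pi(\dd y).$$
Equation \eqref{ode} says that $(\phi^2)'=4(\psi+\mu\phi)$. Inverting Laplace transforms, we find that $\Theta*\Theta$ coincides on $(0,\infty)$ with $-4y^{-1}(\Pi+\mu\pi)(\dd y)$. Choose $\delta$ such that $f=0$ on $[0,3\delta]$. Write $\Theta=\Theta_\delta+\pi_\delta$, where $\pi_\delta$ is the restriction of $\pi$ to $(\delta,\infty)$. Then $\Theta_\delta*\Theta_\delta(f)=0$, and $\mathcal Af=0$ on $(0,\delta]$. Using the symmetry of $\pi_\delta\otimes\pi_\delta$, we get
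$$\Theta*\Theta(f)=2\int\pi_\delta(\dd z)\Big(\Theta_\delta(f(z+\cdot))+\int_\delta^zf(z+y)\,\pi(\dd y)\Big)=2\,\pi(\mathcal Af).$$
Therefore
\begin{equation}\label{rate}
\lim_{t\to0}t^{-1}\,\U(f(Z);\,\zeta\leq t)=2\int f(y)\,\frac{\Pi(\dd y)}{y}.
\end{equation}
By Proposition \ref{lawll}, this is \eqref{killing}.

\emph{Second step: the tree seen from a node.} We claim that
\begin{equation}\label{node}
\int_\R\dd x\,e^{2\mu x}\,\N_x\Big(\sum_{v\text{ node}}F(\T,v,\rho)\Big)=\int_\R\dd h\,e^{2\mu h}\int\frac{\Pi(\dd y)}{y}\ \E_{h,y}\Big[\int\vol(\dd a)\,F(\T,v,a)\Big],
\end{equation}
where on the right side $v$ is the gluing point, which has mass $y$. To see this, introduce on the left side a further point $b$, integrated with respect to $\vol$, such that $v\in\rrbracket\rho,b\llbracket$. Under $\Q_\w$, the nodes of the spine are the jump times of $\Sigma$. Use \eqref{spine}, the Palm formula for these jumps, and time reversal of the path from $\rho$ to $v$. With intensity $e^{2\mu h}\dd h\,y\Pi(\dd y)$, we obtain a tree with law $\P_{h,y}$ to which two independent trees governed by $\N_h(\dd\omega)\vol(\dd a)$ are attached at $v$; these carry $\rho$ and $b$. By Mecke's formula, attaching them amounts to selecting two distinct atoms of the Poisson measure and multiplying by $y^{-2}$. Dividing by the volume of the set of admissible points $b$ gives \eqref{node}.

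By \eqref{node} and Proposition \ref{exit} (v), $Z^{(v)}_r\to\Delta_v$ as $r\uparrow V_v$, for every node $v$. Suppose that $V_v>0$. Then $Z^{(v)}$ has no halving jump near $V_v$, so the components $\cc^{(v)}_r$ belong to a single particle when $r$ is close to $V_v$. Every nontrivial segment starting at $v$ shares an initial piece with one of countably many segments along which labels are Brownian. It therefore contains labels smaller than $V_v$. Thus $\bigcap_{r<V_v}\cc^{(v)}_r=\{v\}$, and the particle dies at time $V_v$ with size $\Delta_v$. In particular, distinct nodes give distinct particles.

\emph{Third step: there are no other deaths at positive size.} Let $E$ be the event that $\zeta<\infty$ and $\bigcap_{r<\zeta}\LL_r$ consists of a single node. By the second step, $E\cap\{\zeta\leq t\}$ holds if and only if there is a node $v$ with $V_v\leq t$ such that $Z^{(v)}$ has no halving jump in $(0,V_v)$. This node is then unique. Formulas \eqref{defN*} and \eqref{node} give
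$$\U(f(Z);\,\zeta\leq t,\,E)=2\int_0^t\dd h\int\frac{\Pi(\dd y)}{y}\,R_hf(y).$$
By Fatou's lemma and \eqref{rate}, $\U(f(Z);\,\zeta\leq t,\,E^c)=o(t)$. Using \eqref{dualll} with $g=1$, we get for every $M>0$
$$\sum_{0\leq k\leq M/t}\U\big(f(X_{kt});\,kt<\zeta\leq(k+1)t,\,E^c\big)\leq\Big(\frac Mt+1\Big)e^{2|\mu|M}\,o(t)\ \underset{t\to0}{\longrightarrow}\ 0 .$$
The limit $X_{\zeta-}$ exists $\U$ a.e., by Lemma \ref{null} and \eqref{mean}. Fatou's lemma now shows that $X_{\zeta-}=0$, $\U$ a.e. on $E^c\cap\{\zeta<\infty\}$. Under $\N_0$, each particle is the locally largest evolution in a component with conditional law $\N^{*,z}$, where $z$ avoids any given null set. The same conclusion thus holds for all particles. Lemma \ref{null} covers those with infinite lifetime. \qed

\subsection{Stable trees and the cumulant function}

\noindent\emph{Proof of Corollary \ref{stable}.}
Here $\phi(\lambda)=c'\lambda^\beta$ and $p(z)=c'z^{-1-\beta}/\Gamma(-\beta)$. The process $\wh Y$ killed at $\tau$ is self-similar with index $\beta-1$. By It\^o's formula, its generator maps $z^s$ to $\Psi(s+1+\beta)\,z^{s+1-\beta}$ for every real $s$. The L\'evy process in its Lamperti representation \cite[Chapter 13]{Kyp} therefore has Laplace exponent $\Psi(\cdot+1+\beta)$. Transformation \eqref{defX} is the Esscher transform with parameter $-1-\beta$, which gives the exponent $\Psi$.

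The process $X$ is then killed at rate $-\Psi(0)z^{1-\beta}$ when it is at $z$. Since $\Pi(\dd z)=c\,z^{-1-\alpha}\dd z/\Gamma(-\alpha)$ and $2c=\beta c'^2$, formula \eqref{killing} gives the stated value of $-\Psi(0)$.

By definition \cite{BBCK}, the cumulant function is
$$\kappa(q)=\Psi(q)+\frac{c'}{\Gamma(-\beta)}\int_0^{1/2}y^q\,(y(1-y))^{-1-\beta}\,\dd y .$$
Replace $y$ by $1-y$ in the last integral and set $s=q-1-\beta>-1$. We obtain
$$\kappa(q)=\frac{c'}{\Gamma(-\beta)}\int_0^\infty\big((1-y)^s\1_{\{y<1\}}-1+sy\big)\frac{\dd y}{y^{1+\beta}}=c'\,\frac{\Gamma(s+1)}{\Gamma(s+1-\beta)}.$$
The last equality follows from two integrations by parts when $s>1$, and then by analytic continuation. \qed

\section*{Appendix}

\noindent\emph{Proof of Proposition \ref{exit}.}
For $q\geq0$, let $\sG_qf(x)=E_x\int_0^{T_0}e^{-qt}f(B_t)\dd t$. With $k=\sqrt{\mu^2+2q}$, this operator has the kernel
$$\sG_q(x,y)=e^{\mu(y-x)-k|y-x|}\ \frac{1-e^{-2k(x\wedge y)}}{k}\leq2(x\wedge y),$$
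to be read as $2(x\wedge y)$ if $k=0$. Write $\langle f\rangle=\int_Kf(V_a)\vol(\dd a)$. For bounded $f,g\geq0$ with bounded support, \eqref{spine} gives
\begin{equation}\label{FK}
\N_x\big(\langle f\rangle\,e^{-q\sigma-\langle g\rangle}\big)=E_x\int_0^{T_0}\dd t\,f(B_t)\exp\Big(-\int_0^t\psi'\big(\N_{B_s}(1-e^{-q\sigma-\langle g\rangle})\big)\dd s\Big).
\end{equation}

(i) Take $q=1$. With $g=0$ we get $\N_x(e^{-\sigma}\langle f\rangle)=\sG_\gamma f(x)$. Replacing $g$ by $\lambda g$ and differentiating at $\lambda=0$, we get
$$\N_x(e^{-\sigma}\langle f\rangle\langle g\rangle)=\psi''(\theta)\,\sG_\gamma(\sG_\gamma f\cdot\sG_\gamma g)(x).$$
Let $k=\sqrt{\mu^2+2\gamma}$, $\nu_\ve=\frac2k\int_0^\ve e^{\mu y}\sinh(ky)\dd y$ and $f_\ve=\1_{(0,\ve)}/\nu_\ve$. The functions $\sG_0f_\ve$ and $\sG_\gamma f_\ve$ are bounded uniformly in $\ve\leq1$, and $\sG_\gamma f_\ve(x)=e^{-(\mu+k)x}$ for $x\geq\ve$. So, for $\ve'<\ve$, the function $\sG_\gamma(f_\ve-f_{\ve'})$ is bounded and vanishes outside $(0,\ve)$. Hence
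$$\N_x\big(e^{-\sigma}(\langle f_\ve\rangle-\langle f_{\ve'}\rangle)^2\big)\leq C\int_0^\ve\sG_\gamma(x,y)\,\dd y\leq C\ve^2 .$$
Thus $\langle f_\ve\rangle$ converges in $L^2(e^{-\sigma}\cdot\N_x)$ at the stated rate. It converges a.e. along $\ve=1/n$, and then as $\ve\to0$ by monotonicity of $A$.

(ii) It suffices to consider a continuous function $F$ of the shape pointed at $\rho$ such that $0\leq F\leq(\sigma\wedge1)e^{-\sigma}$. By (i) and the Cauchy--Schwarz inequality, $\N_x(\langle f_\ve\rangle F)\to\N_x(ZF)$. Write $\Q_{(B_s)_{s\leq t}}(F)=e^{-\gamma t}\Phi_t$. The process $\Phi$ is adapted and bounded by $1$. It is also continuous, because the volume grafted between $t$ and $t'$ tends to $0$ a.s. as $t'\to t$. By \eqref{spine}, for $\ve<x$,
$$\N_x(\langle f_\ve\rangle F)=E_x\Big[e^{-\gamma T_\ve}\int_{T_\ve}^{T_0}e^{-\gamma(t-T_\ve)}f_\ve(B_t)\,\Phi_t\,\dd t\,;\ T_\ve<\infty\Big].$$
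Given the past at time $T_\ve$, the integral without the factor $\Phi_t$ has mean $\sG_\gamma f_\ve(\ve)\to1$ and second moment at most $2\|\sG_\gamma f_\ve\|_\infty^2$. We may therefore replace $\Phi_t$ by $\Phi_{T_\ve}$ in the limit, and we obtain $E_x[e^{-\gamma T_0}\Phi_{T_0};T_0<\infty]=\Q[\sH_{x,0}](F)$. The total mass of $\Q[\sH_{x,0}]$ is $E_x[e^{-c_1T_0};T_0<\infty]=e^{-c_0x}$.

(iii) Write $\Xi=\Xi(K)$. A point $b$ lies outside the closure of $K$ if and only if $V[\rho,b]$ hits $0$ before its end. Express a sum over the atoms $\omega$ of $\Xi$ as an integral over $b\in\omega$ with weight $1/\vol(\omega)$. By \eqref{spine}, \eqref{first} and (ii),
$$\N_x\Big(\int\Xi(\dd\omega)\,F(K,\rho,\Xi-\delta_\omega,\omega)\Big)=\N_x\Big(Z\int\N_0(\dd\omega)\,F(K,\rho,\Xi,\omega)\Big).$$
The law of $(K,\rho)$ is $\sigma$-finite, since $0<\vol(K)\leq\sigma$. Conditionally on $(K,\rho)$, the last display is Mecke's equation, which characterizes the Poisson measure with intensity $Z\N_0$ \cite[Theorem 4.1]{LP}.

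(iv) and (v). We have $\N_x(\langle f_\ve\rangle)=\sG_{c_1}f_\ve(x)\to e^{-c_0x}=\N_x(Z)$. By Scheff\'e's lemma, $\langle f_\ve\rangle\to Z$ in $L^1(\N_x)$. Together with Fatou's lemma, this shows that under $\P_{0,y}$ the variable $Z(K_t)$ is a.s. the sum of the corresponding variables for the individual trees. Its Laplace transform is thus $\exp(-yu_t(\lambda))$. By (iii), under $\N_0$ and under $\P_{0,y}$, the conditional Laplace transform of $Z(K_{s+t})$ given $(K_s,\rho)$ is $\exp(-Z(K_s)u_t(\lambda))$. In particular $u_{s+t}=u_s\circ u_t$.

Let $v(x)=\N_x(1-e^{-\lambda\langle f_\ve\rangle})$. Formula \eqref{FK} with $q=0$ and the Markov property of $B$ give $\partial_\lambda v+\sG_0(\psi'(v)\partial_\lambda v)=\sG_0f_\ve$. Integrating in $\lambda$, we get $v+\sG_0\psi(v)=\lambda\sG_0f_\ve$, so that $v$ is bounded uniformly in $\ve$. Apply the strong Markov property at $T_0\wedge T_M$ for $M>x$, and let $\ve\to0$, noting that $\sG_0f_\ve(x)\to P_x(T_0<\infty)$. This gives
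$$u_x(\lambda)+E_x\int_0^{T_0\wedge T_M}\psi(u_{B_t}(\lambda))\,\dd t=\lambda\,P_x(T_0<T_M)+u_M(\lambda)\,P_x(T_M<T_0).$$
Hence $u_{0+}(\lambda)=\lambda$ and $\frac12\partial_x^2u+\mu\,\partial_xu=\psi(u)$.

The kernels with Laplace transforms $\exp(-yu_t(\lambda))$ thus form a stochastically continuous branching semigroup with mean $ye^{-c_0t}$. By the classification of CSBPs \cite{Sil}, we have $\partial_xu=-\phi(u)$ for a branching mechanism $\phi$ with $\phi(0)=0$ and $\phi'(0+)=c_0\geq0$. Then $\partial_x^2u=(\phi\phi')(u)$, and the second-order equation becomes \eqref{ode}. In particular $\phi>0$ on $(0,\infty)$.

The right side of \eqref{ode} is $O(\lambda^2)$ at infinity, so $\phi$ has no quadratic term. If $\phi'$ were bounded, \eqref{ode} would give $\psi(\lambda)=O(\lambda)$, which is false; so $\int_0^1z\,\pi(\dd z)=\infty$. Finally, two positive solutions satisfy $(\phi_1-\phi_2)'=2\psi\,(1/\phi_1-1/\phi_2)$. So $|\phi_1-\phi_2|$ is nonincreasing, and it vanishes at $0$. This proves uniqueness. \qed

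\begin{thebibliography}{99}\small
\bibitem{ALG} C. Abraham, J.-F. Le Gall, Excursion theory for Brownian motion indexed by the Brownian tree. \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{AD} R. Abraham, J.-F. Delmas, A continuum-tree-valued Markov process. \emph{Ann. Probab.} 40 (2012).
\bibitem{ADS} E. A\"id\'ekon, W. Da Silva, Growth-fragmentation process embedded in a planar Brownian excursion. \emph{Probab. Theory Related Fields} 183 (2022).
\bibitem{AM} A. Aurillard, M. Mourichoux, Subordination of discrete snakes. arXiv:2610.02115.
\bibitem{Ber96} J. Bertoin, \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Ber17} J. Bertoin, Markovian growth-fragmentation processes. \emph{Bernoulli} 23 (2017).
\bibitem{BBCK} J. Bertoin, T. Budd, N. Curien, I. Kortchemski, Martingales in self-similar growth-fragmentations and their connections with random planar maps. \emph{Probab. Theory Related Fields} 172 (2018).
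\bibitem{BCK} J. Bertoin, N. Curien, I. Kortchemski, Random planar maps and growth-fragmentations. \emph{Ann. Probab.} 46 (2018).
\bibitem{BCR} J. Bertoin, N. Curien, A. Riera, Self-similar Markov trees and scaling limits. arXiv:2407.07888.
\bibitem{BRR} J. Bertoin, A. Riera, A. Rosales-Ortiz, Local times and excursions for self-similar Markov trees. arXiv:2601.10610.
\bibitem{DPW} W. Da Silva, E. Powell, A. Watson, Growth-fragmentations, Brownian cone excursions and SLE(6) explorations of a quantum disc. arXiv:2501.03010.
\bibitem{DLG02} T. Duquesne, J.-F. Le Gall, Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{DLG05} T. Duquesne, J.-F. Le Gall, Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005).
\bibitem{Dyn} E.B. Dynkin, Branching particle systems and superprocesses. \emph{Ann. Probab.} 19 (1991).
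\bibitem{HK} M. Hesse, A.E. Kyprianou, The total mass of super-Brownian motion upon exiting balls and Sheu's compact support condition. arXiv:1308.1656.
\bibitem{Kyp} A.E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.
\bibitem{KLMR} A.E. Kyprianou, R.-L. Liu, A. Murillo-Salas, Y.-X. Ren, Supercritical super-Brownian motion with a general branching mechanism and travelling waves. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 48 (2012).
\bibitem{LP} G. Last, M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LGR} J.-F. Le Gall, A. Riera, Growth-fragmentation processes in Brownian motion indexed by the Brownian tree. \emph{Ann. Probab.} 48 (2020); arXiv:1811.02825.
\bibitem{RR1} A. Riera, A. Rosales-Ortiz, The structure of the local time of Markov processes indexed by L\'evy trees. arXiv:2205.04446.
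\bibitem{RR2} A. Riera, A. Rosales-Ortiz, Excursion theory for Markov processes indexed by L\'evy trees. arXiv:2411.12717.
\bibitem{Sha} M. Sharpe, \emph{General Theory of Markov Processes}. Academic Press, 1988.
\bibitem{Sil} M.L. Silverstein, A new approach to local times. \emph{J. Math. Mech.} 17 (1968).
\end{thebibliography}

\end{document}
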